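\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\TTot}{\mathrm{TTot}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Dyer}{\mathsf{Dyer}}

\title{Increasing paths and extended weak order\\ for the affine symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

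\begin{abstract}
Barkley proved that three posets are profinite semidistributive lattices: the weak order on total orders of the integers, its sublattice of translation-invariant orders, and the extended weak order of the affine symmetric group. We give a short, self-contained proof. In all three posets, a pair $(a,b)$ belongs to a join exactly when an increasing path leads from $a$ to $b$ through pairs of the joinands. Profiniteness is immediate from this rule, and complete semidistributivity follows by examining a shortest pair at which it could fail.
\end{abstract}

\tableofcontents

\section{Introduction}

The \newword{extended weak order} $\Dyer(W)$ of a Coxeter group $W$ consists of the biclosed sets of positive roots, ordered by containment. Its finite members form a copy of the weak order on $W$, and Dyer conjectured that the whole poset is a complete lattice \cite{Dyer}. Barkley and Speyer proved this for affine groups \cite{BS22,BS23}, and it has recently been proved in rank three \cite{Rank3}.

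For the affine symmetric group $\tS_n$, there is a model in terms of orderings of the integers \cite{BS22}. Let $\WO(\Tot)$ be the poset of total orders of $\ZZ$ under containment of inversion sets, and let $\WO(\TTot_n)$ be the subposet of orders invariant under translation by $n$. Then $\Dyer(\tS_n)$ is a quotient of $\WO(\TTot_n)$. The purpose of this article is to give a simpler proof of the main theorem of Barkley's paper \cite{Barkley}, which we state with the complete form of semidistributivity also obtained there.

\begin{theorem}\label{thm:intro}
Let $n\geq 1$. Each of $\WO(\Tot)$, $\WO(\TTot_n)$, and $\Dyer(\tS_n)$ is a complete lattice which is profinite and completely semidistributive. In particular, each is semidistributive.
\end{theorem}

The proof in \cite{Barkley} determines the cover relations among total orders, extends Reading's non-crossing arc diagrams \cite{ReadingArcs} to them, and constructs canonical join representations of the so-called widely generated elements. It then proves a criterion which turns these representations into semidistributivity for profinite lattices. The passage to $\Dyer(\tS_n)$ uses the quotient theorem of \cite{BS22} and a description of the join of two congruences. Parts of the theorem can be reached in other ways. As noted in \cite{Barkley}, profiniteness of $\Dyer(\tS_n)$ follows from the theory of clean arrangements in \cite{BS23}. Also, $\Dyer(\tS_n)$ is a quotient of a lattice of torsion classes \cite{BarkleyTors}, which offers a representation-theoretic route to semidistributivity.

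We use none of this theory. The starting point is the classical rule that a join of permutations is computed by following increasing paths of inversions. Two short arguments do the rest. The first (Theorem~\ref{thm:sd}) derives complete semidistributivity of $\WO(\Tot)$ directly from that rule. The second (Lemma~\ref{lem:real}) shows that, for translation-invariant orders, a path with incongruent endpoints can be rerouted so that all of its steps are roots. The same rule therefore computes joins in $\Dyer(\tS_n)$. This one lemma yields the lattice property, the quotient theorem, and profiniteness for $\Dyer(\tS_n)$. We do not recover the finer results of \cite{Barkley} on canonical join representations.

The known facts that we need about total orders and biclosed sets are proved again here, with attributions. The only results used without proof are Carath\'eodory's theorem in the plane and Euler's theorem on closed tours in directed graphs. Section~\ref{sec:background} contains the definitions. We treat $\WO(\Tot)$ in Section~\ref{sec:tot}, and $\WO(\TTot_n)$ and $\Dyer(\tS_n)$ in Section~\ref{sec:tito}. In Section~\ref{sec:profinite} we establish profiniteness and finish the proof of Theorem~\ref{thm:intro}.

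\section{Background}\label{sec:background}

\subsection{Semidistributivity and congruences}

Our lattice-theoretic conventions are those of \cite{Barkley}.

\begin{definition}
A complete lattice $L$ is \newword{completely join semidistributive} if
\[ x\vee y=z \text{ for all } x\in X \qquad\Longrightarrow\qquad \Big(\bigwedge X\Big)\vee y=z \]
for all $y,z\in L$ and all nonempty $X\subseteq L$. It is \newword{completely semidistributive} if both it and its dual have this property. Restricting to finite $X$ gives the definition of \newword{semidistributive}.
\end{definition}

\begin{definition}
A \newword{complete congruence} on a complete lattice $L$ is an equivalence relation compatible with arbitrary joins and meets. It is \newword{cofinite} if it has finitely many classes. We call $L$ \newword{profinite} if any two distinct elements are inequivalent under some cofinite complete congruence.
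\end{definition}

A \newword{complete homomorphism} is a map preserving arbitrary joins and meets. The next lemma is standard; compare \cite[Exercise 9.49]{ReadingRegions}.

\begin{lemma}\label{lem:quotient}
Let $\rho:L\to M$ be a surjective complete homomorphism. If $L$ is completely semidistributive, then so is $M$.
\end{lemma}
\begin{proof}
For $u\in M$, the meet $\hat u$ of all preimages of $u$ is its least preimage. If $u\leq z$, then $\hat u\wedge\hat z$ is a preimage of $u$, so $\hat u\leq\hat z$. Suppose that $x\vee y=z$ for all $x$ in a nonempty set $X\subseteq M$. Each $\hat x\vee\hat y$ is a preimage of $z$ lying below $\hat z$, so it equals $\hat z$. Hence $(\bigwedge_{x\in X}\hat x)\vee\hat y=\hat z$, and applying $\rho$ gives $(\bigwedge X)\vee y=z$. The other law is dual.
\end{proof}

\subsection{Extended weak order}\label{sec:roots}

Fix $n\geq 1$. Congruences of integers are modulo $n$ unless we say otherwise, and a \newword{translation} is the addition of a multiple of $n$. Take a real vector space with basis $\be_1,\ldots,\be_n,\delta$, and define $\be_i$ for all $i\in\ZZ$ by $\be_{i+n}=\be_i+\delta$. For $a\not\equiv b$, put $\alpha_{a,b}=\be_b-\be_a$. The \newword{positive roots} of $\tS_n$ form the set
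\[ \Phi^+=\{\alpha_{a,b}\mid a<b,\ a\not\equiv b\}. \]
The \newword{height} is the linear functional with $\be_i\mapsto i$ and $\delta\mapsto n$, so $\alpha_{a,b}$ has height $b-a$. The vector $\alpha_{a,b}$ determines this height and the residues of $a$ and $b$, so it determines $(a,b)$ up to translation.

\begin{definition}
A set $B\subseteq\Phi^+$ is \newword{closed} if it contains every positive root which is a nonnegative combination of two of its members. It is \newword{biclosed} if $B$ and $\Phi^+\setminus B$ are both closed. The biclosed sets, ordered by containment, form the poset $\Dyer(\tS_n)$.
\end{definition}

\section{Total orders of the integers}\label{sec:tot}

\subsection{Paths and joins}

Let $T=\{(a,b)\in\ZZ^2\mid a<b\}$. For $(a,b)\in T$, a \newword{path} from $a$ to $b$ is a sequence $a=c_0<c_1<\cdots<c_k=b$, and its \newword{steps} are the pairs $(c_{i-1},c_i)$. The path \newword{lies in} a set $U\subseteq T$ if all of its steps belong to $U$. Write $\overline U$ for the set of pairs connected by a path in $U$. We call $U$ \newword{transitive} if $\overline U=U$, and \newword{cotransitive} if $T\setminus U$ is transitive. The latter means that whenever $a<b<c$ and $(a,c)\in U$, at least one of $(a,b)$ and $(b,c)$ is in $U$.

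\begin{definition}
The \newword{inversion set} of a total order $\prec$ of $\ZZ$ is $\{(a,b)\in T\mid b\prec a\}$. We identify a total order with its inversion set $x$, and write $\prec_x$ for the order relation. The poset $\WO(\Tot)$ consists of these sets, ordered by containment.
\end{definition}

A set $U\subseteq T$ is an inversion set exactly when it is transitive and cotransitive, since these two conditions exclude the two cyclic orderings of a triple $a<b<c$. In particular, $x\mapsto T\setminus x$ is an order-reversing involution of $\WO(\Tot)$. The following is classical for permutations (see \cite{GR} and \cite[Section 3]{SW}), and appears for $\ZZ$ in \cite{BS22}.

\begin{proposition}\label{prop:join}
The poset $\WO(\Tot)$ is a complete lattice. For $X\subseteq\WO(\Tot)$,
\begin{itemize}
\item[(a)] $\bigvee X=\overline{\bigcup X}$, and
\item[(b)] $(a,b)\in\bigwedge X$ if and only if every path from $a$ to $b$ has a step belonging to all $x\in X$.
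\end{itemize}
\end{proposition}
\begin{proof}
The union $U=\bigcup X$ is cotransitive. Take a path in $U$ from $a$ to $c$, and let $a<b<c$. Either the path visits $b$, or it has a step $(u,v)$ with $u<b<v$, in which case $(u,b)$ or $(b,v)$ is in $U$. Either way, $(a,b)$ or $(b,c)$ is in $\overline U$. So $\overline U$ is cotransitive. As it is also the least transitive set containing $U$, we obtain (a). Taking complements gives (b).
\end{proof}

\subsection{Semidistributivity}

\begin{theorem}\label{thm:sd}
The lattice $\WO(\Tot)$ is completely semidistributive.
\end{theorem}
\begin{proof}
By complementation, it suffices to prove the join law. Let $x\vee y=z$ for all $x$ in a nonempty set $X$, and put $w=(\bigwedge X)\vee y\subseteq z$. Suppose that $w\neq z$, and choose $(a,b)\in z\setminus w$ with $b-a$ minimal.

The only path from $a$ to $b$ in $z$ is the single step $(a,b)$. Indeed, the steps of any other such path would be in $w$ by minimality, and $w$ is transitive. By Proposition~\ref{prop:join}(a), it follows that $(a,b)\in x\cup y$ for each $x\in X$. Since $y\subseteq w$, the pair $(a,b)$ belongs to every $x\in X$.

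Now take any path from $a$ to $b$, and let $(c,d)$ be its first step with $(a,d)\in z$. Then $(a,c)\notin z$. Also $(d,b)\notin z$, since otherwise $a<d<b$ would be a two-step path in $z$. (These assertions are trivial when $c=a$ or $d=b$, respectively.) Every $x\in X$ is contained in $z$ and contains $(a,b)$, so
\[ d\preceq_x b\prec_x a\preceq_x c. \]
Thus the step $(c,d)$ belongs to all $x\in X$. By Proposition~\ref{prop:join}(b), $(a,b)\in\bigwedge X\subseteq w$, a contradiction.
\end{proof}

\begin{remark}
The integers between $a$ and $b$ are divided into those preceding $b$ and those following $a$ in $\prec_z$. This division is the data of an arc in \cite{ReadingArcs}, and its persistence in orders below $z$ that contain $(a,b)$ is used in \cite[Section 3.2]{Barkley}. Choosing a shortest pair lets us exploit it without producing a cover relation. Theorem~\ref{thm:sd} could also be deduced from the semidistributivity of the weak order on finite symmetric groups \cite{DC}, by restricting to finite intervals of $\ZZ$. The argument above does not need that result, and proves it as well.
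\end{remark}

\section{Translation-invariant total orders}\label{sec:tito}

\begin{definition}
A \newword{TITO} (translation-invariant total order) is a total order of $\ZZ$ whose inversion set is invariant under $(a,b)\mapsto(a+n,b+n)$. The TITOs form the subposet $\WO(\TTot_n)$ of $\WO(\Tot)$.
\end{definition}

A TITO orders each residue class either increasingly or decreasingly. Borrowing terms from \cite{Barkley}, we call the class \newword{waxing} or \newword{waning} accordingly.

\begin{corollary}\label{cor:tito}
The poset $\WO(\TTot_n)$ is a complete sublattice of $\WO(\Tot)$, closed under complementation. In particular, it is completely semidistributive.
\end{corollary}
\begin{proof}
Translation invariance is preserved by unions, by $U\mapsto\overline U$, and by complements, hence by joins and meets. The semidistributive laws of Theorem~\ref{thm:sd} hold in any complete sublattice.
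\end{proof}

\subsection{Biclosed sets and TITOs}

A pair $(a,b)\in T$ is \newword{imaginary} if $a\equiv b$, and \newword{real} otherwise. Let $R$ be the set of real pairs. Using $(a,b)\mapsto\alpha_{a,b}$, we identify subsets of $\Phi^+$ with translation-invariant subsets of $R$. For a TITO $x$, put
\[ \rho(x)=x\cap R. \]

Given $B\subseteq\Phi^+$, form a directed graph $G_B$ on $\ZZ$ as follows. For each real pair $(a,b)$, draw the arrow $a\to b$ if $(a,b)\in B$, and the arrow $b\to a$ otherwise. Give each arrow $u\to v$ the \newword{label} $\alpha_{u,v}$. The labels are thus the members of $B$ and the negatives of the members of $\Phi^+\setminus B$. The graph is translation invariant, and $B=\rho(x)$ exactly when $v\prec_x u$ for every arrow $u\to v$.

The equivalence of (a), (b), and (d) below is due to Barkley and Speyer \cite[Theorem 2.3 and Section 3]{BS22}.

\begin{proposition}\label{prop:model}
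For $B\subseteq\Phi^+$, the following are equivalent:
\begin{itemize}
\item[(a)] $B$ is biclosed;
\item[(b)] No combination of one, two, or three labels of $G_B$ with positive coefficients is zero;
\item[(c)] $G_B$ has no directed cycle;
\item[(d)] $B=\rho(x)$ for some TITO $x$.
\end{itemize}
\end{proposition}
\begin{proof}
(a)$\iff$(b): A vanishing combination as in (b) involves labels of both positive and negative height, and one of the two signs occurs only once. So such a combination exists exactly when a root in one of $B$ and $\Phi^+\setminus B$ is a nonnegative combination of two roots, possibly equal, in the other.

(b)$\implies$(c): Take a shortest directed cycle. If it is not a triangle, then vertices two steps apart are congruent, since an arrow between them would create a shorter cycle. So the cycle is a triangle or alternates between two residue classes. Its labels sum to zero, and they lie in a plane: in the second case, the plane spanned by $\delta$ and any one label. By Carath\'eodory's theorem, a point in the convex hull of a planar set is in the convex hull of at most three of its members. Applied to the point $0$, this contradicts (b).

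(c)$\implies$(d): Mark a residue class if $G_B$ has a directed walk from one of its elements to a larger one. For each imaginary pair $(a,b)$, add the arrow $a\to b$ if its class is marked, and $b\to a$ otherwise. The result is a translation-invariant tournament on $\ZZ$.

We claim that if $G_B$ has a directed walk from $u$ to $v$, with $u\equiv v$ and $u\neq v$, then the added arrow is $u\to v$. This is clear if $u<v$. If $v=u-\ell n$ with $\ell>0$, then the class is unmarked. For otherwise some walk raises an element of the class by $kn>0$, and $\ell$ translates of that walk followed by $k$ translates of the given one form a closed walk, contrary to (c). This proves the claim.

The tournament has no directed triangle. A triangle meeting three residue classes is excluded by (c), one meeting two classes by the claim, and one within a class by construction. Declaring $v\prec u$ whenever $u\to v$ therefore defines a TITO $x$, and $\rho(x)=B$.

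(d)$\implies$(b): Suppose that (b) fails. Labels have integer coordinates, so we may take the coefficients to be positive integers. Form a directed multigraph on $\ZZ/n\ZZ$ in which each label $\alpha_{u,v}$ in the relation contributes as many edges from $u+n\ZZ$ to $v+n\ZZ$ as its coefficient. Reducing the relation modulo $\delta$ shows that in-degree equals out-degree at every vertex. There are no loops, so every component containing an edge uses at least two labels. Hence there is just one such component, and by Euler's theorem some closed tour uses each edge exactly once. By translation invariance, the tour lifts to a walk $c_0\to\cdots\to c_k$ in $G_B$ with the same labels. Their sum $\be_{c_k}-\be_{c_0}$ is zero, so $c_k=c_0$. But $c_k\prec_x\cdots\prec_x c_0$, a contradiction.
\end{proof}

\subsection{Real paths}

A path of inversions may contain imaginary steps, which do not correspond to roots. The following lemma removes them.

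\begin{lemma}\label{lem:real}
Let $X$ be a set of TITOs and let $(a,b)$ be a real pair. If some path from $a$ to $b$ lies in $\bigcup X$, then some such path has only real steps.
\end{lemma}
\begin{proof}
Choose such a path with as few imaginary steps as possible, and suppose it has one. Since $a\not\equiv b$, it also has a real step, so an imaginary step is adjacent to a real one. The involution $(u,v)\mapsto(-v,-u)$ of $T$ takes TITOs to TITOs, preserves $R$, and reverses paths. We may therefore assume that an imaginary step $(u,v)\in x$ is followed by a real step $(v,w)\in y$, where $x,y\in X$. Thus the class of $u$ and $v$ is waning in $x$, and $w\prec_y v$.

Since $v-u$ is a multiple of $n$ and $w\not\equiv u$, there is a positive multiple $t$ of $v-u$ such that $c=w-t$ satisfies $u<c<v$. There are three cases.
\begin{itemize}
\item If the class of $u$ is waning in $y$, then $w\prec_y v\prec_y u$. So $(u,w)\in y$.
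\item If $c\prec_x v$, then translating by $t$ gives $w\prec_x v+t\prec_x u$. So $(u,w)\in x$.
\item Otherwise $(c,v)\in x$, and the class of $u$ is waxing in $y$. Translating $w\prec_y v$ by $-t$ gives $c\prec_y v-t\preceq_y u$, because $v-t\leq u$. So $(u,c)\in y$.
\end{itemize}
In the first two cases, delete $v$ from the path. In the third, insert $c$ between $u$ and $v$. The new steps are real, since $c\equiv w\not\equiv u$. The number of imaginary steps has dropped, a contradiction.
\end{proof}

\begin{example}
Let $n=2$, and let $x$ and $y$ be the TITOs
\[ \cdots\prec 3\prec 1\prec -1\prec\cdots\prec 0\prec 2\prec 4\prec\cdots
\qquad\text{and}\qquad
\cdots\prec 2\prec 1\prec 4\prec 3\prec\cdots. \]
The path $1<3<4$ lies in $x\cup y$, and the third case replaces it by $1<2<3<4$. Translation invariance is essential. For the total orders $\{(1,3),(2,3)\}$ and $\{(3,4)\}$, the path $1<3<4$ again lies in the union, but no real pair in the union starts at $1$.
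\end{example}

We can now compute joins of biclosed sets. The lattice and quotient assertions below were first published in \cite{BS22}, where the join is described as the smallest closed set containing the union. The point of formula \eqref{eq:join} is that increasing paths suffice.

\begin{theorem}\label{thm:dyer}
The poset $\Dyer(\tS_n)$ is a complete lattice, in which the join of a family $Y$ is
\begin{equation}\label{eq:join}
\bigvee Y=R\cap\overline{\bigcup Y}.
\end{equation}
The map $\rho:\WO(\TTot_n)\to\Dyer(\tS_n)$ is a surjective complete homomorphism.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:model}, the image of $\rho$ is $\Dyer(\tS_n)$. Let $X$ be any set of TITOs and put $Y=\{\rho(x)\mid x\in X\}$. By Proposition~\ref{prop:join}(a) and Lemma~\ref{lem:real},
\[ \rho\Big(\bigvee X\Big)=R\cap\overline{\bigcup Y}. \]
This set is therefore biclosed, and it contains each member of $Y$. If a biclosed set $\rho(z)$ contains each member of $Y$, then the transitive set $z$ contains $\overline{\bigcup Y}$, so $\rho(z)\supseteq\rho(\bigvee X)$. Hence $\rho(\bigvee X)$ is the join of $Y$. Since $\rho(T\setminus x)=R\setminus\rho(x)$, and complementation is an order-reversing involution of both posets, $\rho$ preserves meets as well.
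\end{proof}

\section{Profiniteness}\label{sec:profinite}

For $m\geq 1$, let $T_m=\{(a,b)\mid -m\leq a<b\leq m\}$. On each of our three lattices, define $x\equiv_m y$ to mean $x\cap T_m=y\cap T_m$. For total orders and TITOs, these relations are among the congruences used in \cite{Barkley}. Formula \eqref{eq:join} lets us treat $\Dyer(\tS_n)$ in the same way.

\begin{proposition}\label{prop:profinite}
On each of $\WO(\Tot)$, $\WO(\TTot_n)$, and $\Dyer(\tS_n)$, the relations $\equiv_m$ are cofinite complete congruences, and any two distinct elements are inequivalent under one of them.
\end{proposition}
\begin{proof}
Put $E=T$ for the first two lattices and $E=R$ for the third. Each lattice is a family of subsets of $E$, closed under complementation in $E$, in which $\bigvee X=E\cap\overline{\bigcup X}$. A path from $a$ to $b$ stays between $a$ and $b$, so $T_m\cap\bigvee X$ depends only on the sets $T_m\cap x$ for $x\in X$. Thus $\equiv_m$ is compatible with arbitrary joins. It is compatible with complementation, and hence with arbitrary meets. Finally, each $T_m$ is finite, and every pair belongs to some $T_m$.
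\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The three posets are complete lattices by Proposition~\ref{prop:join}, Corollary~\ref{cor:tito}, and Theorem~\ref{thm:dyer}. They are profinite by Proposition~\ref{prop:profinite}. The first two are completely semidistributive by Theorem~\ref{thm:sd} and Corollary~\ref{cor:tito}. Applying Lemma~\ref{lem:quotient} to the map $\rho$ of Theorem~\ref{thm:dyer} shows that the third is as well.
\end{proof}

\begin{remark}
Each of the three lattices $L$ is in fact the inverse limit of the finite lattices $L/{\equiv_m}$. The natural map to the limit is injective by Proposition~\ref{prop:profinite}. For surjectivity, take nested classes $C_1\supseteq C_2\supseteq\cdots$, where $C_m$ is a class of $\equiv_m$. Each class is closed under nonempty joins and meets. The least elements $x_m=\bigwedge C_m$ form an increasing sequence, so $\bigvee_k x_k=\bigvee_{k\geq m}x_k$ belongs to $C_m$ for every $m$.
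\end{remark}

\begin{thebibliography}{99}

\bibitem{Barkley}
G.~T. Barkley.
\newblock Extended weak order for the affine symmetric group.
\newblock arXiv:2502.05875, 2025.

\bibitem{BarkleyTors}
G.~T. Barkley.
\newblock Extended weak order for $\widetilde S_n$ and the lattice of torsion classes.
\newblock \emph{S\'em. Lothar. Combin.}, 93B, Art.~108, 2025.

\bibitem{Rank3}
G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville, and D.~E Speyer.
\newblock Extended weak order in all rank three Coxeter groups.
\newblock arXiv:2610.38849, 2026.

\bibitem{BS22}
G.~T. Barkley and D.~E Speyer.
\newblock Combinatorial descriptions of biclosed sets in affine type.
\newblock \emph{Comb. Theory}, 4(2), Paper No.~7, 2024. arXiv:2207.05998.

\bibitem{BS23}
G.~T. Barkley and D.~E Speyer.
\newblock Affine extended weak order is a lattice.
\newblock arXiv:2311.05737, 2023.

\bibitem{DC}
V.~Duquenne and A.~Cherfouh.
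\newblock On permutation lattices.
\newblock \emph{Math. Social Sci.}, 27:73--89, 1994.

\bibitem{Dyer}
M.~Dyer.
\newblock On the weak order of Coxeter groups.
\newblock \emph{Canad. J. Math.}, 71:299--336, 2019.

\bibitem{GR}
G.~Th. Guilbaud and P.~Rosenstiehl.
\newblock Analyse alg\'ebrique d'un scrutin.
\newblock \emph{Math. Sci. Humaines}, 4:9--33, 1963.

\bibitem{ReadingArcs}
N.~Reading.
\newblock Noncrossing arc diagrams and canonical join representations.
\newblock \emph{SIAM J. Discrete Math.}, 29:736--750, 2015.

\bibitem{ReadingRegions}
N.~Reading.
\newblock Lattice theory of the poset of regions.
\newblock In \emph{Lattice Theory: Special Topics and Applications, Volume 2}. Birkh\"auser, 2016.

\bibitem{SW}
L.~Santocanale and F.~Wehrung.
\newblock Sublattices of associahedra and permutohedra.
\newblock \emph{Adv. in Appl. Math.}, 51:419--445, 2013. arXiv:1103.3488.

\end{thebibliography}

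\end{document}
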